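\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Schw}{\mathcal{S}}
\newcommand{\Ge}{\mathfrak{g}}
\newcommand{\Ges}{\mathfrak{g}^{\star}}
\newcommand{\op}{\operatorname{Op}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\phi}{\varphi}

\title[Invertibility for general metrics]
{Invertibility of convolution operators on nilpotent groups for general metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Ge$ be a nilpotent Lie algebra regarded as a group. A metric $g$ on the dual $\Ges$ determines the class $S(1,g)$ of symbols with
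$$
|a^{(k)}(\xi)|_{g_\xi}\le C_k .
$$
Under the temperance and uncertainty conditions which we use for composition and $L^2$-boundedness, and no others, we prove that the inverse of an $L^2$-invertible convolution operator with symbol in $S(1,g)$ again has its symbol in $S(1,g)$. Arbitrary weights and left inverses are also treated. It follows that flag kernels form an inverse-closed algebra on every homogeneous group, and that the Weyl calculus is spectrally invariant for every H\"ormander metric, geodesically temperate or not.
\end{abstract}

\maketitle

\section*{Introduction}

A convolution operator on a nilpotent group may be studied through the Abelian Fourier transform of its kernel, which serves as its symbol. The resulting calculus is due to Melin \cite{melin} for stratified groups and to G{\l}owacki \cite{g07} for homogeneous groups. In \cite{g12} G{\l}owacki considers the classes $S^m(\Ge)$ defined by
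$$
|D^\alpha a(\xi)|\le C_\alpha(1+|\xi|)^{m-|\alpha|},
$$
where the norm and the length are the homogeneous ones. He proves that an operator of order $m\ge0$ which dominates the Sobolev norm of order $m$ has a left inverse of order $-m$. In particular, $S^0(\Ge)$ is inverse-closed in the algebra of bounded operators on $L^2(\Ge)$.

Composition and boundedness theorems are available for much wider classes, in which every variable has a scale of its own. Such are the zero class of \cite{g07}, the flag kernels \cite{nrs,nrsw1}, and the kernels controlled by multiple norms \cite{nrsw2}. Less is known about inversion. G{\l}owacki \cite{g17}, extending Christ--Geller \cite{cg}, settled the case of Calder\'on--Zygmund kernels. K\k{e}pa \cite{kepa} treated flag kernels on the Heisenberg group; see also Beka{\l}a \cite{bekala} for other classes on that group. Stokolosa \cite{st1,st2} treated product and flag kernels on direct products of graded groups, the flag being formed by the factors. As far as we know, the problem has remained open for all three of the above classes on a general homogeneous group.

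We solve it for the classes $S(m,g)$ of H\"ormander type on an arbitrary simply connected nilpotent group (Theorem \ref{main}). No dilations are needed, $m$ is any weight, and $g$ is subject only to the conditions under which we set up the calculus itself. The theorem of \cite{g12} is a special case, and so are the inversion theorems for the classes of \cite{g07} and \cite{nrsw2} (Corollary \ref{classes}). The estimates are uniform in the metric. This lets us pass to a limit and invert flag kernels on every homogeneous group (Theorem \ref{flag}), whence their $L^p$-spectrum does not depend on $p$.

The convolution may be twisted by a cocycle, so the Weyl calculus is included. There, after the work of Beals \cite{beals}, spectral invariance was proved by Bony--Chemin \cite{bc} and Bony \cite{bony} under an extra hypothesis of geodesic temperance. The question whether it holds for every H\"ormander metric is recorded, for instance, in \cite[Section 6]{bss}. Corollary \ref{weyl} gives a positive answer. We do not decide whether every H\"ormander metric is geodesically temperate.

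The new ingredient is a three-point inequality, Lemma \ref{three}, which holds for every self-tempered metric and replaces geodesic temperance. The other tools are adapted from earlier work. Confined symbols come from Bony--Lerner \cite{bl} and Bony--Chemin \cite{bc}. The passage from a three-point inequality to a Wiener lemma for matrices follows Brandenburg \cite{br}, Jaffard \cite{jaffard}, and Sun \cite{sun}. As in \cite{g12}, we use the Leibniz rule to improve the estimates of an inverse, and we exploit the fact that left and right convolutions commute. The proof of the main theorem is self-contained.

\section{Metrics and weights}

Let $\Ge$ be a real nilpotent Lie algebra of dimension $n$, made into a group by the Campbell--Hausdorff formula. Let $\omega$ be a real $2$-cocycle on $\Ge$. Ordinary convolution corresponds to $\omega=0$. For $\xi\in\Ges$ put
$$
\omega_\xi(x,y)=\omega(x,y)+\langle\xi,[x,y]\rangle .
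$$

A \emph{metric} is a family $g=(g_\xi)_{\xi\in\Ges}$ of Euclidean norms on $\Ges$. The dual norms on $\Ge$ are denoted by $g^*_\xi$. A metric $q$ is \emph{basic} if it is self-tempered,
\begin{equation}\label{temp}
(q_\xi/q_\eta)^{\pm1}\le C\big(1+q_\eta(\xi-\eta)\big)^M,
\end{equation}
and obeys the uncertainty principle
\begin{equation}\label{unc}
q^*_\xi([x,y])+|\omega_\xi(x,y)|\le Cq^*_\xi(x)q^*_\xi(y).
\end{equation}
Fix such a $q$. A positive function $m$ on $\Ges$ is a \emph{weight} if
\begin{equation}\label{weight}
\big(m(\xi)/m(\eta)\big)^{\pm1}\le C\big(1+q_\eta(\xi-\eta)\big)^M .
\end{equation}
A metric $g$ is \emph{admissible} if
\begin{equation}\label{adm}
\begin{gathered}
g_\xi\le Cq_\xi,\qquad (g_\xi/g_\eta)^{\pm1}\le C\big(1+q_\eta(\xi-\eta)\big)^M,\\
g^*_\xi([x,y])\le Cg^*_\xi(x)g^*_\xi(y).
\end{gathered}
\end{equation}
In particular, $q$ is admissible. These definitions are modelled on \cite{g07}, where $q$ is one specific metric. Examples are given in Sections \ref{homog} and \ref{weylsec}.

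The number $n$ and the constants in (\ref{temp})--(\ref{adm}) will be called the \emph{data}. Below, $C$, $M$, $N'$ may change from line to line. They depend only on the data and on the orders and exponents in the estimate concerned, and never on points of $\Ges$. When symbols are given, $C$ may also depend on bounds for finitely many of their seminorms. The word \emph{uniformly} refers to this convention.

Using any basis, write $q^*_\xi(x)^2=\langle P_\xi x,x\rangle$ with a positive definite matrix $P_\xi$, so that $q_\xi(\zeta)^2=\langle\zeta,P_\xi^{-1}\zeta\rangle$. Define the symmetric functions
$$
\Delta(\xi,\eta)=\big\langle\xi-\eta,(P_\xi+P_\eta)^{-1}(\xi-\eta)\big\rangle^{1/2},
\qquad
\Gamma(\xi,\eta)=\frac{\det(P_\xi+P_\eta)}{\sqrt{\det P_\xi\det P_\eta}},
$$
and
$$
W=\Gamma\cdot(1+\Delta^2).
$$
Note that $W\ge\Gamma\ge1$ and $W(\eta,\eta)=2^n$.

\begin{lemma}\label{compare}
Each of the functions $1+q_\eta(\xi-\eta)$, $1+\Delta(\xi,\eta)$, $W(\xi,\eta)$ is bounded by a constant times a power of any other. Moreover, $\Gamma\le CW^\vartheta$ for some $0<\vartheta<1$ depending only on the data.
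\end{lemma}

\begin{proof}
Let $x=(P_\xi+P_\eta)^{-1}(\xi-\eta)$ and $\theta=\eta+P_\eta x=\xi-P_\xi x$. Then
\begin{equation}\label{sep}
q_\xi(\theta-\xi)^2+q_\eta(\theta-\eta)^2=q^*_\xi(x)^2+q^*_\eta(x)^2=\langle\xi-\eta,x\rangle=\Delta^2 .
\end{equation}
Comparing $q_\xi$ and $q_\eta$ with $q_\theta$ by (\ref{temp}), we get $(q_\xi/q_\eta)^{\pm1}\le C(1+\Delta)^M$. Hence $q_\eta(\xi-\eta)\le q_\eta(\xi-\theta)+q_\eta(\theta-\eta)\le C(1+\Delta)^M$. Also $\Gamma\le C(1+\Delta^2)^M$, because $\Gamma=\prod_j(\lambda_j^{1/2}+\lambda_j^{-1/2})$, where $\lambda_j$ are the eigenvalues of $P_\eta^{-1}P_\xi$. Since $\Delta\le q_\eta(\xi-\eta)$, the first assertion follows. Multiplying the bound for $\Gamma$ by $\Gamma^M$ gives the second with $\vartheta=M/(M+1)$.
\end{proof}

\begin{lemma}\label{three}
For all $\xi,\theta,\eta\in\Ges$,
$$
W(\xi,\eta)\le C\Big(W(\xi,\theta)W(\theta,\eta)^\vartheta+W(\xi,\theta)^\vartheta W(\theta,\eta)\Big).
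$$
\end{lemma}

\begin{proof}
Let $\Sigma=P_\xi+P_\theta+P_\eta$ and $R=\det\Sigma/\det(P_\xi+P_\eta)$. The eigenvalues of $\Sigma$ relative to $P_\xi+P_\eta$ are at least $1$ and their product is $R$. So none exceeds $R$, that is, $(P_\xi+P_\eta)^{-1}\le R\Sigma^{-1}$. As $\Sigma$ dominates both $P_\xi+P_\theta$ and $P_\theta+P_\eta$, we obtain
$$
\Delta(\xi,\eta)^2\le2R\big(\Delta(\xi,\theta)^2+\Delta(\theta,\eta)^2\big).
$$
On the other hand, we have the classical inequality
\begin{align*}
\frac{\det\Sigma}{\det(P_\theta+P_\eta)}
&=\det\big(I+P_\xi^{1/2}(P_\theta+P_\eta)^{-1}P_\xi^{1/2}\big)\\
&\le\det\big(I+P_\xi^{1/2}P_\theta^{-1}P_\xi^{1/2}\big)
=\frac{\det(P_\xi+P_\theta)}{\det P_\theta},
\end{align*}
which says that $R\,\Gamma(\xi,\eta)\le\Gamma(\xi,\theta)\Gamma(\theta,\eta)$. Since $R\ge1$, the two estimates give
$$
W(\xi,\eta)\le2\big(W(\xi,\theta)\Gamma(\theta,\eta)+\Gamma(\xi,\theta)W(\theta,\eta)\big),
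$$
and it remains to use $\Gamma\le CW^\vartheta$.
\end{proof}

In particular $W(\xi,\eta)\le4W(\xi,\theta)W(\theta,\eta)$, so $W_\eta=W(\cdot,\eta)$ is a weight, uniformly in $\eta$.

Choose a maximal set $\{\eta_\nu\}\subset\Ges$ such that $\Delta(\eta_\mu,\eta_\nu)\ge1$ for $\mu\ne\nu$, and write $W_{\mu\nu}=W(\eta_\mu,\eta_\nu)$. By Lemma \ref{compare}, the points $\eta_\nu$ with $W(\xi,\eta_\nu)\le t$ lie in a $q_\xi$-ball of radius $Ct^M$, and their mutual $q_\xi$-distances are at least $C^{-1}t^{-M}$. Their number is therefore polynomially bounded in $t$, and for some $s_0>0$
\begin{equation}\label{sum}
\sum_\nu W(\xi,\eta_\nu)^{-s_0}\le C,\qquad\xi\in\Ges .
\end{equation}
By maximality, there is a constant $C_0$ such that the balls $q_{\eta_\nu}(\xi-\eta_\nu)^2\le C_0$ cover $\Ges$. Take $0\le\chi\in C_c^\infty(\R)$ equal to $1$ on $[0,C_0]$, and define a partition of unity by
$$
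\chi_\nu(\xi)=\chi\big(q_{\eta_\nu}(\xi-\eta_\nu)^2\big),\qquad\phi_\nu=\chi_\nu\Big/\sum_\mu\chi_\mu .
$$

\section{Symbolic calculus}

The group law of the central extension of $\Ge$ by $\omega$ has the form $(x,t)(y,s)=(xy,t+s+\Omega(x,y))$ with a polynomial $\Omega$. Let $\widehat F(\xi)=\int F(x)e^{-i\langle\xi,x\rangle}dx$. For $f=\widehat F$ and $h=\widehat H$ in $\Schw=\Schw(\Ges)$ put
\begin{equation}\label{product}
f\#h(\xi)=\iint F(x)H(y)\,e^{-i\langle\xi,xy\rangle-i\Omega(x,y)}\,dx\,dy .
\end{equation}
This product is associative, $\overline{f\#h}=\bar h\#\bar f$, and $\int f\#h=\int fh$. It extends to $a\in\Schw'$ by $\langle a\#f,h\rangle=\langle a,f\#h\rangle$ and $\langle f\#a,h\rangle=\langle a,h\#f\rangle$. The operator
$$
\op(a)f=a\#f,\qquad f\in\Schw,
$$
determines $a$, and its formal adjoint is $\op(\bar a)$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of $L^2$. If $\omega=0$ and $a=\widehat A$, then $\op(a)$ is unitarily equivalent to $F\mapsto A\star F$. By means of $\widetilde F(x)=F(x^{-1})$ it is also equivalent to the operator $F\mapsto F\star\widetilde A$ of \cite{g12}.

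The class $S(m,g)$ is the Fr\'echet space of smooth functions on $\Ges$ with finite seminorms
$$
|a|_N=\max_{k\le N}\sup_\xi m(\xi)^{-1}|a^{(k)}(\xi)|_{g_\xi},
$$
where $|\cdot|_{g_\xi}$ is the norm of a multilinear form with respect to $g_\xi$. For admissible $g$ we have $S(m,g)\subset S(m,q)$. On $\Schw$ we use the seminorms
$$
|f|_{\eta,N}=\max_{k\le N}\sup_\xi\big(1+q_\eta(\xi-\eta)\big)^N|f^{(k)}(\xi)|_{q_\eta}.
$$
By Lemma \ref{compare},
\begin{equation}\label{move}
|f|_{\eta,N}\le CW(\xi,\eta)^{M}|f|_{\xi,N}.
\end{equation}

A family $(a_\nu)$ in $\Schw$ is \emph{confined of size $m$} if $|a_\nu|_{\eta_\nu,N}\le C_Nm(\eta_\nu)$ for all $N$. Then $|a_\nu^{(k)}(\xi)|_{q_\xi}\le Cm(\xi)W(\xi,\eta_\nu)^{-s}$ for all $k$ and $s$. By (\ref{sum}), the series $\sum a_\nu$ converges in $C^\infty$ and in $\Schw'$ to an element of $S(m,q)$, each seminorm of which is bounded by a multiple of some $C_N$. By (\ref{temp}) and (\ref{sum}), the family $(\phi_\nu)$ is confined of size $1$. So every $a\in S(m,q)$ is the sum of a family confined of size $m$, namely $(\phi_\nu a)$.

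Let $g$ be admissible. A basis $e_1,\dots,e_n$ of $\Ge$ is \emph{$g$-normal at $\eta$} if it is orthonormal for $g^*_\eta$ and each term of the lower central series is spanned by a part of it. Let $d_j\ge1$ be the number of the last term containing $e_j$, and let $|\alpha|=\sum d_j\alpha_j$. The associated coordinates and derivatives on $\Ges$ are
$$
t_j(\xi)=\langle\xi-\eta,e_j\rangle,\qquad D_j=\partial/\partial t_j .
$$
For a word $I=(i_1,\dots,i_r)$ of length $|I|=r\ge0$ put $t_I=t_{i_1}\#\cdots\#t_{i_r}$, the factors acting on $\Schw$ one after another.

\begin{lemma}\label{local}
In $q$-normal coordinates at $\eta$, with Lebesgue measure $dt$, we have for $f,h\in\Schw$:
\begin{enumerate}
\item[(a)] $|f\#h|_{\eta,N}\le C|f|_{\eta,N'}|h|_{\eta,N'}$ and $\|\op(f)\|\le C|f|_{\eta,N'}$,
\item[(b)] $|t_j\#f|_{\eta,N}+|f\#t_j|_{\eta,N}\le C|f|_{\eta,N'}$,
\item[(c)] $|f|_{\eta,N}\le C\sum_{|\gamma|,|I|\le N'}\|D^\gamma(f\#t_I)\|$.
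\end{enumerate}
\end{lemma}

\begin{proof}
In the coordinates $t$ the seminorms are the standard Schwartz seminorms. Formula (\ref{product}) keeps its form, with $\Omega$ replaced by $\Omega_\eta(x,y)=\Omega(x,y)+\langle\eta,xy-x-y\rangle$. This is the polynomial belonging to the cocycle $\omega_\eta$. By (\ref{unc}), the structure constants and the numbers $\omega_\eta(e_i,e_j)$ are uniformly bounded, and so are the coefficients of the polynomials $xy$ and $\Omega_\eta$. The inverse Fourier transform in $t$ of $f\#h$ is
$$
z\mapsto\int F(x)H(x^{-1}z)e^{-i\Omega_\eta(x,x^{-1}z)}\,dx .
$$
This gives (a), the operator norm being at most $\|F\|_{L^1}$.

By the same formula, each of the maps $f\mapsto t_j\#f$, $f\mapsto f\#t_j$ acts on $F$ as an operator of the form
$$
-i\partial_j+\sum_{d_k>d_j}u_{jk}(x)\partial_k+u_j(x),
$$
where the polynomials $u_{jk}$, $u_j$ have bounded degrees and coefficients. This gives (b). Let $Y_j$ be the operator corresponding to $f\#t_j$. The system is triangular, so $\partial_j$ is a combination of the identity and the $Y_k$ with polynomial coefficients of the same kind. By induction, $x^\alpha\partial^\beta$ is a combination of the operators $x^\gamma Y_{i_r}\cdots Y_{i_1}$ with bounded constant coefficients. Now (c) follows from the Plancherel theorem and the Sobolev inequality.
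\end{proof}

Let $\xi\ne\eta$. Dividing the vector $x$ of (\ref{sep}) by $\Delta$, we get $y\in\Ge$ with $q^*_\xi(y)\le1$ and $q^*_\eta(y)\le1$ such that
\begin{equation}\label{ell}
\ell_\eta-\ell_\xi=\Delta(\xi,\eta),\quad\text{where}\quad
\ell_\xi=\langle\cdot-\xi,y\rangle,\quad\ell_\eta=\langle\cdot-\eta,y\rangle .
\end{equation}
The function $\ell_\xi$ is a real combination of $q$-normal coordinates at $\xi$ with coefficients bounded by $1$, and similarly for $\ell_\eta$.

\begin{lemma}\label{bi}
For $f,h\in\Schw$,
$$
|f\#h|_{\xi,N}+|f\#h|_{\eta,N}\le CW(\xi,\eta)^{-N}|f|_{\xi,N'}|h|_{\eta,N'}.
$$
\end{lemma}

\begin{proof}
Lemma \ref{local}(a) and (\ref{move}) give the estimate with some power $W^{M_1}$ in place of $W^{-N}$. By (\ref{ell}),
$$
\Delta\cdot f\#h=f\#(\ell_\eta\#h)-(f\#\ell_\xi)\#h .
$$
Iterate this $k$ times, and apply the crude estimate and Lemma \ref{local}(b) to each term. We get the factor $W^{M_1}(1+\Delta)^{-k}$, where $M_1$ does not depend on $k$. By Lemma \ref{compare}, it suffices to take $k$ large.
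\end{proof}

\begin{proposition}\label{calc}
Let $a\in S(m,q)$ and $b\in S(m',q)$.
\begin{enumerate}
\item[(a)] For $f\in\Schw$, $|a\#f|_{\eta,N}+|f\#a|_{\eta,N}\le Cm(\eta)|a|_{N'}|f|_{\eta,N'}$.
\item[(b)] There is a unique $a\#b\in S(mm',q)$ with $\op(a\#b)=\op(a)\op(b)$, and $|a\#b|_N\le C|a|_{N'}|b|_{N'}$.
\item[(c)] If $m=1$, then $\op(a)$ is bounded on $L^2$ and $\|\op(a)\|\le C|a|_{N'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $a=\sum a_\mu$ and $b=\sum b_\nu$ with confined families. By Lemma \ref{bi} and (\ref{sum}), the series $\sum a_\mu\#f$ and $\sum f\#a_\mu$ converge absolutely in $\Schw$ and satisfy (a). Consequently, $(a\#b_\nu)$ is confined of size $mm'$. Its sum $c$ satisfies $c\#f=\sum a\#(b_\nu\#f)=a\#(b\#f)$, which proves (b). If $m=1$ and $a_\mu=\phi_\mu a$, Lemmas \ref{bi} and \ref{local}(a) give
$$
\|\op(\bar a_\mu\#a_\nu)\|+\|\op(a_\mu\#\bar a_\nu)\|\le C|a|_{N'}^2W_{\mu\nu}^{-2s_0},
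$$
and (c) follows from the Cotlar--Stein lemma.
\end{proof}

The product of symbols is thus associative, and $a\#b=\sum_\nu\sum_\mu a_\mu\#b_\nu$ for any confined decompositions. Schwartz functions and polynomials are symbols for suitable weights, and for them the product agrees with the earlier one.

\begin{lemma}\label{leib}
Let $g$ be admissible, and take $g$-normal coordinates at $\eta$. For $a\in S(m,q)$ and $b\in S(m',q)$,
\begin{equation}\label{leibniz}
D^\gamma(a\#b)=a\#D^\gamma b+\sum_{\alpha\ne0,\ |\alpha|+|\beta|\le|\gamma|}c^\gamma_{\alpha\beta}\,D^\alpha a\#D^\beta b,
\end{equation}
where $|c^\gamma_{\alpha\beta}|\le C$. There is $M_0$, depending only on the data, such that for $a\in S(m,g)$
\begin{equation}\label{der}
D^\alpha a\in S\big(mW_\eta^{M_0|\alpha|},q\big)\quad\text{uniformly in }\eta .
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $(xy)_j$ is a combination of monomials $x^\alpha y^\beta$ with $|\alpha|+|\beta|\le d_j$. Its coefficients are bounded by (\ref{adm}), and it equals $y_j$ for $x=0$. Differentiating (\ref{product}), we get (\ref{leibniz}) for Schwartz functions. The general case follows by summation, since derivatives of a confined family form a confined family of another size. Finally, (\ref{der}) follows from $g_\xi\le Cq_\xi$ and $g_\xi\le CW(\xi,\eta)^{M_0}g_\eta$, because $D_j$ is the derivative along a $g_\eta$-unit vector.
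\end{proof}

\begin{proposition}\label{upgrade}
Let $g$ be admissible and $a\in S(m,g)$. The following hold uniformly.
\begin{enumerate}
\item[(a)] If $b\in S(m',g)$, then $a\#b\in S(mm',g)$.
\item[(b)] If $b\in S(1/m,q)$ and $a\#b=b\#a=1$, then $b\in S(1/m,g)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $g$-normal coordinates at $\eta$. In case (a), Lemma \ref{leib} and Proposition \ref{calc} show that $D^\gamma(a\#b)\in S(mm'W_\eta^{M_0|\gamma|},q)$ uniformly. Evaluation at $\eta$ gives $|D^\gamma(a\#b)(\eta)|\le Cm(\eta)m'(\eta)$, as required. In case (b), formula (\ref{leibniz}) yields
$$
D^\gamma b=-\sum c^\gamma_{\alpha\beta}\,b\#D^\alpha a\#D^\beta b,\qquad\gamma\ne0,
$$
where $|\beta|\le|\gamma|-|\alpha|<|\gamma|$. By induction, $D^\gamma b\in S(m^{-1}W_\eta^{M_0|\gamma|},q)$ uniformly, and we evaluate at $\eta$ again.
\end{proof}

\section{Main step}

The inverse will be given by a Neumann series, so we need to estimate powers.

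\begin{proposition}\label{powers}
There is $0<\kappa<1$, depending only on the data, such that if $a\in S(1,q)$ and $\|\op(a)\|\le1$, then for every $N$
$$
|a^{\#k}|_N\le\exp(Ck^\kappa),\qquad k\ge1,
$$
with $C$ independent of $k$.
\end{proposition}

We begin with matrices. For a bounded operator $T$ on a Hilbert sum $\bigoplus_\nu\cH_\nu$, with blocks $T_{\mu\nu}$, let
$$
[T]_s=\sup_{\mu,\nu}W_{\mu\nu}^s\|T_{\mu\nu}\| .
$$
Put $\tau=(1+\vartheta)/2$, $\kappa=\log_2(1+\tau)<1$, and $s_1=2s_0/(1-\vartheta)$.

\begin{lemma}\label{matrix}
Let $s\ge s_1$. If $[T]_s\le\Lambda$ and $\|T^k\|\le\Lambda$ for all $k\ge1$, then $[T^k]_s\le\exp(Ck^\kappa)$, where $C$ depends on $s$, $\Lambda$, and the data.
\end{lemma}

\begin{proof}
Since $\vartheta s+s_0\le\tau s$, Lemma \ref{three} and (\ref{sum}) give
\begin{equation}\label{tame}
[TT']_s\le C\big([T]_s[T']_{\tau s}+[T]_{\tau s}[T']_s\big)\le2C[T]_s[T']_s .
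\end{equation}
Also $[T]_{\tau s}\le[T]_s^\tau\|T\|^{1-\tau}$. Hence the numbers $y_j=\log^+[T^{2^j}]_s$ satisfy $y_{j+1}\le C+(1+\tau)y_j$, so that $y_j\le C2^{j\kappa}$. For a general $k$, use its binary expansion and (\ref{tame}).
\end{proof}

Let $a$ be as in Proposition \ref{powers}. Fix $s\ge s_1$ and an integer $K$ such that $(1+\Delta)^{-K}\le CW^{-s}$. Fix also $\eta\in\Ges$, and normalize Lebesgue measure as in Lemma \ref{local}; operator norms are not affected by this. With $t^\nu$ denoting $q$-normal coordinates at $\eta_\nu$, define on $\Schw$
$$
\|u\|_\nu^2=\sum_{|I|\le K}\|t^\nu_I\#u\|^2,\qquad
\cN_\sigma(f)=\sup_\nu W(\eta_\nu,\eta)^\sigma\|\phi_\nu\#f\|_\nu .
$$

\begin{lemma}\label{weighted}
For $0\le\sigma\le s-s_0$ and $f\in\Schw$, uniformly in $\eta$:
\begin{enumerate}
\item[(a)] $\cN_\sigma(f)\le C|f|_{\eta,N'}$ and $\|f\|\le C\cN_{s_0}(f)$,
\item[(b)] $\cN_{\sigma-r}(c\#f)\le C\cN_\sigma(f)$ if $c\in S(W_\eta^r,q)$ and $0\le r\le\sigma$,
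\item[(c)] $\cN_\sigma(a^{\#k}\#f)\le\exp(Ck^\kappa)\,\cN_\sigma(f)$ for all $k\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The families $\psi_{I\nu}=t_I^\nu\#\phi_\nu$ are confined of size $1$. Lemma \ref{bi} applied to $\psi_{I\nu}\#f$ gives the first part of (a). The second follows from (\ref{sum}), since $f=\sum\phi_\nu\#f$ in $\Schw$.

We claim that
\begin{equation}\label{orth}
|(u,v)|\le CW_{\mu\nu}^{-s}\|u\|_\nu\|v\|_\mu,\qquad u,v\in\Schw .
\end{equation}
For $\mu=\nu$ this is clear. Otherwise let $L_\mu$, $L_\nu$ be the operators with the symbols (\ref{ell}) for the points $\eta_\mu$, $\eta_\nu$. They are symmetric on $\Schw$, and $L_\nu-L_\mu$ is the scalar $\Delta=\Delta(\eta_\mu,\eta_\nu)\ge1$. Therefore
$$
\Delta^K(u,v)=\sum_{j=0}^K(-1)^j\binom Kj\big(L_\nu^{K-j}u,L_\mu^jv\big),
$$
which proves (\ref{orth}).

Let $c\in S(m,q)$ and $\psi=\psi_{I\mu}\#c$, where $|I|\le K$. By Proposition \ref{calc}(a) and Lemma \ref{local}, $\|\bar\psi\#v\|_\mu\le Cm(\eta_\mu)\|v\|$. Applying (\ref{orth}) to $(\psi\#u,v)=(u,\bar\psi\#v)$, we get
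\begin{equation}\label{entry}
\|\phi_\mu\#c\#u\|_\mu\le Cm(\eta_\mu)W_{\mu\nu}^{-s}\|u\|_\nu .
\end{equation}
To obtain (b), put $u=\phi_\nu\#f$ and sum over $\nu$, using
\begin{equation}\label{schur}
\sum_\nu W_{\mu\nu}^{-s}W(\eta_\nu,\eta)^{-\sigma}\le CW(\eta_\mu,\eta)^{-\sigma}.
\end{equation}

For (c), let $\cH_\nu$ be the completion of $\Schw$ in the norm $\|\cdot\|_\nu$, and let $\cH=\bigoplus\cH_\nu$. Define, first on Schwartz functions and on finite sequences of them,
$$
Ef=(\phi_\nu\#f)_\nu,\qquad J\big((u_\nu)_\nu\big)=\sum_\nu u_\nu .
$$
We have $\|Ef\|^2=(h\#f,f)$, where $h=\sum_{|I|\le K}\sum_\nu\bar\psi_{I\nu}\#\psi_{I\nu}\in S(1,q)$. Thus $E:L^2\to\cH$ is bounded. By (\ref{orth}) and (\ref{sum}), so is $J:\cH\to L^2$, and $JE$ is the identity. Let $T=E\op(a)J$. Its powers $T^k=E\op(a)^kJ$ are bounded uniformly in $k$, and $[T]_s\le C$ by (\ref{entry}). Lemma \ref{matrix} gives $[T^k]_s\le\exp(Ck^\kappa)$ for $k\ge1$. Since $E(a^{\#k}\#f)=T^kEf$, assertion (c) follows from (\ref{schur}).
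\end{proof}

\begin{proof}[Proof of Proposition \ref{powers}]
Take $q$-normal coordinates at $\eta$, and let $u_k=a^{\#k}\#f$, where $f\in\Schw$. Given an integer $L$, put $\sigma_j=s_0+M_0(L-j)$ for $0\le j\le L$, and use Lemma \ref{weighted} with $s=\max(s_1,\sigma_0+s_0)$. Formula (\ref{leibniz}) applied repeatedly to $u_{j+1}=a\#u_j$ gives
$$
D^\gamma u_k=a^{\#k}\#D^\gamma f+\sum_{j=0}^{k-1}\sum_{\alpha,\beta}c^\gamma_{\alpha\beta}\,a^{\#(k-1-j)}\#D^\alpha a\#D^\beta u_j .
$$
Let $|\gamma|\le L$. In the sum, $|\beta|<|\gamma|$ and $\sigma_{|\gamma|}\le\sigma_{|\beta|}-M_0|\alpha|$. By (\ref{der}) and Lemma \ref{weighted},
$$
\cN_{\sigma_{|\gamma|}}(D^\gamma u_k)\le C\exp(Ck^\kappa)\Big(|f|_{\eta,N'}+\sum_{j<k}\sum_{|\beta|<|\gamma|}\cN_{\sigma_{|\beta|}}(D^\beta u_j)\Big).
$$
An induction on $|\gamma|$, which takes at most $L$ steps, shows that
$$
\|D^\gamma(a^{\#k}\#f)\|\le C\cN_{\sigma_{|\gamma|}}(D^\gamma u_k)\le C\exp(Ck^\kappa)|f|_{\eta,N'} .
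$$
Now $(a^{\#k}\#f)\#t_I=a^{\#k}\#(f\#t_I)$. Applying the last estimate to $f\#t_I$, we get from Lemma \ref{local}(b), (c)
$$
|a^{\#k}\#f|_{\eta,N}\le C\exp(Ck^\kappa)|f|_{\eta,N'},
$$
uniformly in $\eta$ and $k$. It remains to take $\eta=\eta_\nu$, $f=\phi_\nu$, and to sum the confined family $(a^{\#k}\#\phi_\nu)$.
\end{proof}

\begin{corollary}\label{zero}
Let $a\in S(1,q)$ and $\|a\#f\|\ge c\|f\|$ for $f\in\Schw$, where $c>0$. Then $\bar a\#a$ is invertible in $S(1,q)$, so $a$ has a left inverse there. If $\op(a)$ is invertible on $L^2$, this inverse is two-sided. For fixed $c$ the estimates are uniform.
\end{corollary}

\begin{proof}
Let $\Lambda=2\|\op(a)\|^2$ and $r=1-c^2/\Lambda\in[1/2,1)$. The symbol $h=r^{-1}(1-\bar a\#a/\Lambda)$ satisfies $\|\op(h)\|\le1$. By Proposition \ref{powers}, the series $\Lambda^{-1}\sum_{k\ge0}r^kh^{\#k}$ converges in $S(1,q)$, and its sum inverts $\bar a\#a$. The other assertions follow at once.
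\end{proof}

\section{Sobolev spaces}

General weights are reduced to the weight $1$ by means of invertible symbols.

\begin{proposition}
For every weight $m$ there is $v_m\in S(m,q)$ with a two-sided inverse $v_m^{-1}\in S(1/m,q)$ for the product $\#$. The estimates are uniform, and $v_1=1$.
\end{proposition}

\begin{proof}
Let $m_\nu=m(\eta_\nu)$ and $z_t=\sum m_\nu^t\phi_\nu\in S(m^t,q)$ for $|t|\le1$. Then
$$
z_t\#z_{-t}-1=\sum_\nu\sum_\mu\big((m_\mu/m_\nu)^t-1\big)\,\phi_\mu\#\phi_\nu ,
$$
and the coefficients are bounded by $C|t|W_{\mu\nu}^M$. By Lemma \ref{bi}, every seminorm of the sum in $S(1,q)$ is $O(|t|)$. Choose $t=1/k$ so small that $\op(z_t\#z_{-t})$ and $\op(z_{-t}\#z_t)$ are within $1/2$ of the identity. By Corollary \ref{zero}, both products are invertible in $S(1,q)$. Hence $z_t$ has a right and a left inverse in $S(m^{-t},q)$, and we may take $v_m=z_t^{\#k}$.
\end{proof}

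Let $H(m)$ be the completion of $\Schw$ in the norm
$$
\|f\|_{(m)}=\|v_m\#f\| .
$$
If $a\in S(m,q)$, then $v_{m'}\#a\#v_{mm'}^{-1}\in S(1,q)$, so
\begin{equation}\label{sob}
\op(a):H(mm')\to H(m')\quad\text{is bounded}.
\end{equation}
In particular, any other element of $S(m,q)$ with an inverse in $S(1/m,q)$ defines an equivalent norm on $H(m)$.

\section{Main theorem}

\begin{theorem}\label{main}
Let $\Ge$ be a nilpotent Lie algebra with a cocycle $\omega$. Let $g$ be an admissible metric, let $m$ and $m'$ be weights, and let $a\in S(m,g)$. If, for some $c>0$,
\begin{equation}\label{below}
\|a\#f\|_{(m')}\ge c\|f\|_{(mm')},\qquad f\in\Schw,
\end{equation}
then there is $b\in S(1/m,g)$ such that
$$
b\#a=1 .
$$
Each seminorm of $b$ is bounded in terms of $c$, the data, and finitely many seminorms of $a$. Conversely, the existence of such a $b$ implies {\rm(\ref{below})} for every $m'$, with some $c>0$.
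\end{theorem}

\begin{proof}
The converse follows from (\ref{sob}), even if $b$ is only in $S(1/m,q)$.

Assume (\ref{below}). Corollary \ref{zero} applied to $v_{m'}\#a\#v_{mm'}^{-1}$ shows that $a$ has a left inverse in $S(1/m,q)$. Hence (\ref{below}) holds for the weight $m'=1$, with another constant, and Corollary \ref{zero} applies to $a_0=a\#v_m^{-1}$. It follows that
$$
\bar a\#a=\bar v_m\#(\bar a_0\#a_0)\#v_m
$$
has a two-sided inverse $h\in S(m^{-2},q)$. By Proposition \ref{upgrade}, first $\bar a\#a\in S(m^2,g)$, next $h\in S(m^{-2},g)$, and finally $b=h\#\bar a\in S(1/m,g)$. All the steps are uniform.
\end{proof}

\begin{corollary}\label{iso}
For $a\in S(m,g)$, with $g$ admissible, any one of these properties implies the others:
\begin{enumerate}
\item $a$ has a two-sided inverse in $S(1/m,g)$,
\item $\op(a)$ maps $H(mm')$ isomorphically onto $H(m')$ for every weight $m'$,
\item it does so for some weight $m'$.
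\end{enumerate}
In particular, $\op(S(1,g))$ is inverse-closed in the algebra of bounded operators on $L^2$.
\end{corollary}

\begin{proof}
By (\ref{sob}), (1) implies (2), and (2) contains (3). Under (3), the theorem gives a left inverse $b$. Since $\op(a)$ is onto, $\op(a)\op(b)$ is the identity on $H(m')$, so $a\#b=1$.
\end{proof}

\section{Homogeneous groups and flag kernels}\label{homog}

In this section $\omega=0$, and $\Ge$ has automorphic dilations $\delta_te_j=t^{p_j}e_j$, where $e_1,\dots,e_n$ is a fixed basis and $1=p_1\le\dots\le p_n$. Coordinates, derivatives, and the structure constants $c_{ij}^k$ now refer to this basis. Fix sets $I_1,\dots,I_n\subset\{1,\dots,n\}$ such that
$$
j\in I_j,\qquad I_k\subset I_j\ \text{ for }k\in I_j,\qquad\operatorname{span}\{e_k:k\in I_j\}\text{ is an ideal}.
$$
For $\e>0$ put
$$
r_j(\xi)=\max\big(\{\e\}\cup\{|\xi_k|^{1/p_k}:k\in I_j,\ k>j\}\big),\qquad
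w_j(\xi)=\max\big(r_j(\xi),|\xi_j|^{1/p_j}\big).
$$
Positive functions $\rho=(\rho_1,\dots,\rho_n)$ define a metric by $g^\rho_\xi(\zeta)^2=\sum\zeta_j^2\rho_j(\xi)^{-2p_j}$. The class $S(m,g^\rho)$ is then given by
\begin{equation}\label{diag}
|D^\alpha a(\xi)|\le C_\alpha m(\xi)\prod_j\rho_j(\xi)^{-p_j\alpha_j}.
\end{equation}

\begin{lemma}\label{examples}
The metric $q=g^r$ is basic and the $w_j$ are weights, with constants independent of $\e$. If $\rho_j\ge r_j$ are weights, and $\rho_k\le\rho_j$ whenever $k\in I_j$ and $k>j$, then $g^\rho$ is admissible, with constants depending only on the group and on the constants of the weights $\rho_j$.
\end{lemma}

\begin{proof}
Observe that $r_j$ is the maximum of $\e$ and the $w_k$ with $k\in I_j$, $k>j$. If $c_{ij}^k\ne0$, then $p_k=p_i+p_j$, $k>\max(i,j)$, and $k\in I_i\cap I_j$. Therefore
$$
r_k^{p_k}+|\xi_k|\le2w_k^{p_k}\le2r_i^{p_i}r_j^{p_j},\qquad\rho_k^{p_k}\le\rho_i^{p_i}\rho_j^{p_j}.
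$$
This gives (\ref{unc}) and the last condition of (\ref{adm}).

Let $R=1+q_\eta(\xi-\eta)$, so that $|\xi_j-\eta_j|\le Rr_j(\eta)^{p_j}$. Suppose that $(w_k(\xi)/w_k(\eta))^{\pm1}\le CR^M$ for all $k>j$. Then the same holds for $r_j$. Hence $|\xi_j-\eta_j|\le CR^M\min(r_j(\xi),r_j(\eta))^{p_j}$, and the bound follows for $w_j$. By descending induction, all $r_j$ and $w_j$ satisfy (\ref{weight}), which implies (\ref{temp}). The remaining conditions of (\ref{adm}) are immediate.
\end{proof}

\begin{corollary}\label{classes}
Theorem \ref{main} and Corollary \ref{iso} apply to the classes {\rm(\ref{diag})} in each of the following cases:
\begin{enumerate}
\item $\rho_j(\xi)=1+\sum_k|\xi_k|^{1/p_k}$,
\item $\rho_j(\xi)=1+\sum_{p_k>p_j}|\xi_k|^{1/p_k}$,
\item $\rho_j(\xi)=1+\sum_k|\xi_k|^{\tau_{jk}/p_k}$, where $\tau_{jk}>0$ is nonincreasing in $j$, nondecreasing in $k$, and $\tau_{jj}=1$.
\end{enumerate}
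Every product of real powers of the $\rho_j$ is a weight.
\end{corollary}

\begin{proof}
Let $\e=1$. In case (2) take $I_j=\{j\}\cup\{k:p_k>p_j\}$; then $\rho_j$ is comparable to $r_j$. In case (3), which contains (1), take $I_j=\{1,\dots,n\}$. Then $\rho_j$ is comparable to $\max_kw_k^{\tau_{jk}}$, and these functions satisfy the hypothesis of Lemma \ref{examples}.
\end{proof}

Case (1) contains the main theorem of \cite{g12}, since the invertible kernels $V_1^m$ of Section 4 there show that the two Sobolev scales agree. Case (2) is the zero class of \cite{g07}. Case (3) contains the multipliers of the algebras $\mathcal P_0(\mathbf E)$ of \cite{nrsw2} with doubly monotone $\mathbf E$: take $\tau_{jk}=1/e(k,j)$, each index being replaced by the number of its block. For $\e=1$ and $I_j=\{1,\dots,n\}$, the proof of Lemma \ref{examples} needs only that $c_{ij}^k\ne0$ imply $k>\max(i,j)$ and $p_k\le p_i+p_j$. With all $p_j=1$, it thus covers the classical symbols $S^m_{1,0}$ on the dual of any nilpotent Lie algebra.

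We turn to singular symbols. Let
$$
N_j(\xi)=\max_{k\in I_j}|\xi_k|^{1/p_k},\qquad U=\{\xi:N_j(\xi)>0\text{ for all }j\}.
$$
Denote by $\cF$ the class of all $a\in L^\infty(\Ges)$ which are smooth on $U$ and satisfy there
$$
|D^\alpha a(\xi)|\le C_\alpha\prod_jN_j(\xi)^{-p_j\alpha_j}.
$$
Split $\{1,\dots,n\}$ into consecutive blocks, and let $I_j$ be the union of the block of $j$ and all later blocks. Then $\cF$ consists precisely of the Fourier transforms of the flag kernels for the corresponding standard flag \cite[Theorem 2.3.9]{nrs}. A single block gives the Calder\'on--Zygmund kernels. If $\Ge$ is a direct product, we may instead let $I_j$ be the index set of the factor containing $e_j$, or of this factor and all later ones. These choices give the product and flag kernels of \cite{st1}.

\begin{theorem}\label{flag}
The operators $\op(a)$, $a\in\cF$, form an inverse-closed $*$-algebra of bounded operators on $L^2$. More generally, if $a\in\cF$ and $\|\op(a)f\|\ge c\|f\|$ for $f\in\Schw$, where $c>0$, then $\op(a)$ has a left inverse $\op(b)$ with $b\in\cF$.
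\end{theorem}

Let $g^\e$ be the metric $g^\rho$ with $\rho_j=\max(\e,N_j)=\max_{k\in I_j}w_k$. By Lemma \ref{examples}, it is admissible with data independent of $\e$. Call a family $(a_\e)_{0<\e\le1}$ \emph{bounded} if each seminorm of $a_\e$ in $S(1,g^\e)$ is bounded independently of $\e$.

\begin{lemma}\label{approx}
{\rm(a)} If $(b_\e)$ is bounded and $\op(b_\e)$ converges strongly as $\e\to0$, then the limit is $\op(b)$ for some $b\in\cF$.

{\rm(b)} If $a\in\cF$, then $\op(a)$ is bounded, and there is a bounded family $(a_\e)$ such that $\|\op(a_\e)\|\le\|\op(a)\|$ and $\op(a_\e)\to\op(a)$ strongly.
\end{lemma}

\begin{proof}
(a) By the Arzel\`a--Ascoli theorem, $b_\e$ converges in $C^\infty(U)$ to some $b\in\cF$ along a sequence $\e\to0$. The convergence is bounded and $U$ has full measure. Hence $b_\e\#f\to b\#f$ in $\Schw'$ along this sequence, for every $f\in\Schw$.

(b) We use the familiar device of multiplying the kernel by a positive definite function. Take a real $u\in C_c^\infty(\Ge)$ with $\|u\|=1$, let $u_\e$ be $u\circ\delta_\e$ normalized in $L^2$, and put
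$$
\Phi_\e(x)=\int u_\e(xz)u_\e(z)\,dz=\Phi_1(\delta_\e x).
$$
For $a=\widehat A$, let $a_\e=\widehat{\Phi_\e A}$. Then $a_\e\circ\delta_\e=(a\circ\delta_\e)*\psi$, a Euclidean convolution with a fixed $\psi\in\Schw$. The estimates defining $\cF$ are dilation invariant, so to prove that $(a_\e)$ is bounded it suffices to estimate $a*\psi$ in $S(1,g^1)$.

Write $\psi=\sum_{l\ge0}\psi_l$, where $\psi_l$ is supported in the box $\{\zeta:|\zeta_k|\le2^{lp_k}\text{ for all }k\}$ and $\|D^\alpha\psi_l\|_{L^1}\le C_{\alpha,R}2^{-lR}$ for all $\alpha$ and $R$. Given $\xi$ and $l$, let $Z=\{j:N_j(\xi)\ge2^{l+1}\}$. For $\zeta$ in the box and $j\in Z$ we have $N_j(\xi-\zeta)\ge N_j(\xi)/2$. If, in addition, $\zeta_j\ne\xi_j$ for all $j\notin Z$, then $\xi-\zeta\in U$. So in $\int a(\xi-\zeta)D^\alpha\psi_l(\zeta)\,d\zeta$ we may integrate by parts in the variables with indices in $Z$. For $R=1+\sum p_j\alpha_j$ this gives
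$$
|D^\alpha(a*\psi_l)(\xi)|\le C2^{-lR}\prod_{j\in Z}N_j(\xi)^{-p_j\alpha_j}
\le C2^{-l}\prod_{j=1}^n\max(1,N_j(\xi))^{-p_j\alpha_j}.
$$
Summing over $l$, we see that $(a_\e)$ is bounded. By Proposition \ref{calc}(c), $\|\op(a_\e)\|\le C$. Since $a_\e\to a$ in $\Schw'$, the operator $\op(a)$ is bounded.

Let $TF=A\star F$ and $T_\e F=(\Phi_\e A)\star F$. The map $V_\e F(x,z)=u_\e(xz)F(x)$ is an isometry of $L^2(\Ge)$ into $L^2(\Ge\times\Ge)$. Testing on functions from $C_c^\infty(\Ge)$ and using $\int u_\e(xz)u_\e(yz)\,dz=\Phi_\e(xy^{-1})$, we find that $T_\e=V_\e^*(T\otimes I)V_\e$. Thus $\|T_\e\|\le\|T\|$. Moreover, for $F\in L^2(\Ge)$,
$$
\|V_\e F-F\otimes u_\e\|^2=2\int|F(x)|^2\big(1-\Phi_\e(x)\big)\,dx\to0 .
$$
Applying this to $F$ and to $TF$, we get $T_\e F-TF=V_\e^*\big((T\otimes I)V_\e F-V_\e TF\big)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flag}]
If $a,b\in\cF$, then $(a_\e\#b_\e)$ is bounded by Proposition \ref{upgrade}(a), and $\op(a_\e\#b_\e)\to\op(a)\op(b)$ strongly. By Lemma \ref{approx}(a), the operators form an algebra, and $\op(a)^*=\op(\bar a)$.

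Let $\op(a)$ be bounded below. For large $\Lambda$ we have $I-\Lambda^{-1}\op(a)^*\op(a)=\op(h)$, where $h\in\cF$ and $\|\op(h)\|=r<1$. Then $\|\op(h_\e)\|\le r$. By the uniformity in Theorem \ref{main}, the inverses $b_\e$ of $1-h_\e$ form a bounded family. Furthermore,
$$
\op(b_\e)=\sum_{k\ge0}\op(h_\e)^k\to\sum_{k\ge0}\op(h)^k
$$
strongly. By Lemma \ref{approx}(a), the operator $(\op(a)^*\op(a))^{-1}$ belongs to the algebra, and so does the left inverse $(\op(a)^*\op(a))^{-1}\op(a)^*$.
\end{proof}

\begin{corollary}
Let $A$ be a flag kernel for a standard flag on a homogeneous group. If $F\mapsto A\star F$ is invertible on $L^p(\Ge)$ for one $p\in(1,\infty)$, then the inverse is convolution with a flag kernel. The spectrum of this operator on $L^p(\Ge)$ is the same for all $1<p<\infty$.
\end{corollary}

\begin{proof}
Convolution with a flag kernel is bounded on $L^p$ for $1<p<\infty$ \cite{nrsw1}. By a theorem of Herz \cite{herz}, a bounded operator on $L^p$ of an amenable group which commutes with right translations is also bounded on $L^2$. Applied to the inverse, this shows that our operator is invertible on $L^2$. By Theorem \ref{flag}, the inverse is given by a flag kernel, so it is bounded on every $L^p$. The same argument applies to $A$ minus any multiple of the Dirac measure.
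\end{proof}

\section{The Weyl calculus}\label{weylsec}

Let $\Ge=\R^{2d}$ be Abelian, and let $\omega$ be the standard symplectic form with the sign for which (\ref{product}) is the Weyl product. The Weyl quantization $f\mapsto f^w$ is a multiple of a unitary map from $L^2(\R^{2d})$ onto the Hilbert--Schmidt operators on $L^2(\R^d)$. It turns $\op(a)$ into left multiplication by $a^w$.

If $\Ge$ is identified with $\Ges$ by means of $\omega$, then $g^*$ becomes the symplectic dual $g^\sigma$. Recall that $g$ is a \emph{H\"ormander metric} (see \cite[Section 18.5]{hormander} and \cite{bc}) if $g\le g^\sigma$ and
\begin{gather*}
(g_\xi/g_\eta)^{\pm1}\le C\quad\text{when }g_\eta(\xi-\eta)\le c,\\
(g_\xi/g_\eta)^{\pm1}\le C\big(1+g^\sigma_\eta(\xi-\eta)\big)^M\quad\text{for all }\xi,\eta .
\end{gather*}

\begin{corollary}\label{weyl}
Let $g$ be any H\"ormander metric. If $a\in S(1,g)$ and $a^w$ is invertible on $L^2(\R^d)$, then $(a^w)^{-1}=b^w$ with $b\in S(1,g)$.
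\end{corollary}

\begin{proof}
The operator $\op(a)$ is invertible on $L^2(\R^{2d})$, so by Corollary \ref{iso} we need only check that $g$ is admissible for some basic $q$. This amounts to known properties of the intermediate symplectic metric (cf. Toft \cite{toft}), and we recall the argument.

Let $q_\eta^2$ be the geometric mean of the quadratic forms $g_\eta^2$ and $(g^\sigma_\eta)^2$. In suitable symplectic coordinates $(y,z)$ depending on $\eta$,
$$
g_\eta^2=\sum\lambda_j(y_j^2+z_j^2),\quad q_\eta^2=\sum(y_j^2+z_j^2),\quad(g^\sigma_\eta)^2=\sum\lambda_j^{-1}(y_j^2+z_j^2),
$$
with $0<\lambda_j\le1$. Thus $g\le q=q^\sigma$, and (\ref{unc}) holds.

Let $t=q_\eta(\xi-\eta)>0$. Split $\xi-\eta=\zeta'+\zeta''$, where $\zeta'$ collects the components with $\lambda_j\le c^2/t^2$. Then $g_\eta(\zeta')\le c$ and $g^\sigma_\eta(\zeta'')\le t^2/c$. For $\theta=\eta+\zeta'$ the norms $g_\theta$ and $g_\eta$ are therefore comparable, and $g^\sigma_\theta(\xi-\theta)\le Ct^2$. It follows that $(g_\xi/g_\eta)^{\pm1}\le C(1+t)^{2M}$. The same bound holds for $g^\sigma$ by duality, and for $q$ because the geometric mean is monotone and homogeneous. This proves (\ref{temp}) and (\ref{adm}).
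\end{proof}

\end{document}
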